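\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,slashed}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\zb}{\bar z}
\newcommand{\yb}{\bar y}
\newcommand{\eps}{\slashed{\epsilon}}
\newcommand{\HH}{{\cal H}}

\begin{document}

\begin{center}
{\LARGE\bf Spin Effects And Transversity In\\[2mm] Diffractive $Q\bar Q$ Leptoproduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
The $A_{ll}$ asymmetry in exclusive diffractive $Q\bar Q$ leptoproduction is
expressed, at leading power and leading order of QCD, through all sixteen
twist-two non-forward parton distributions. For light quarks we find a
contribution of quark transversity that is missing from earlier calculations.
It is not power suppressed, it raises the asymmetry of forward scattering, and
an exact formula separates it there from all other distributions. For heavy
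quarks, two azimuthal harmonics of $A_{ll}$ isolate the polarized gluon
distribution and are confined to an ellipse fixed by the spin-average cross
section.
\end{abstract}

\vspace{1mm}
\noindent
The reaction $e+p\to e'+p'+Q\bar Q$ with polarized beams tests how a
colour-singlet exchange couples to spin. Goloskokov \cite{gol} calculated its
longitudinal double-spin asymmetry in a pomeron model. For light quarks and a
$\gamma^\mu$ vertex he obtained
\be
A_{ll}=x_p\,\frac{y(2-y)}{2-2y+y^2},\label{old}
\ee
where $x_p$ is the momentum fraction lost by the proton. He found a negative
asymmetry for charm and suggested a connection with the non-forward gluon
distributions. Later two-gluon models gave much smaller values \cite{gol2}.
At small $x$ the asymmetry was related to the polarized parton densities in
\cite{rys,bgr}.

The description through non-forward, or generalized, parton distributions
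(GPDs) was given by Braun and Ivanov \cite{bi} for unpolarized partons and was
developed in \cite{chall}. Pang, Sznajder, Szymanowski and Wagner \cite{pang}
added the quark and gluon helicity GPDs. Bellotti, Boer and Pisano \cite{bbp}
included all gluon GPDs for heavy quarks. These works deal with unpolarized
protons. The double-spin asymmetry of massless jets has been studied as a probe
of gluon helicity and orbital momentum, mainly through correlations with the
recoil proton \cite{bbh,km}.

However, none of these calculations contains the chiral-odd quark transversity
GPDs. In \cite{pang} transversity is neglected because the gluon helicity-flip
amplitudes vanish in the forward direction, but this argument does not extend
to quarks. Quark transversity does drop out of vector meson production at
leading twist \cite{cd}. The usual ways to reach it need either a transversely
polarized meson accompanied by a second particle \cite{ipst} or a twist-three
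meson wave function \cite{gk}.

Here we derive the complete leading-order expression for $A_{ll}$, for any
$x_p$, with the azimuth of the recoil proton integrated out. We shall see that
open $Q\bar Q$ production feels quark transversity at leading power without any
meson wave function. To our knowledge this amplitude, the complete asymmetry
(\ref{all})--(\ref{sf}) and its consequences (\ref{cauchy})--(\ref{ell}) are
new. The other amplitudes are rederived so that all relative signs are fixed in
one convention.

As in \cite{bi,pang}, we assume collinear factorization and treat $|t|$ and the
squared proton mass $m_p^2$ as small compared with the hard scales. We keep the
lowest order in $\alpha_s$ and $\alpha$, so photon exchange with the proton is
omitted. Light quarks are massless. Heavy quarks have mass $m$ and no GPDs of
their own. The quark GPDs and the first derivatives of the gluon GPDs are taken
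to be H\"older continuous in $x$, so that the integrals below exist.

In the hard subprocess the proton supplies the light-like momentum $r=x_pp$,
with $x_p=2\xi/(1+\xi)$. The photon, quark and antiquark momenta are
$$
q=n-\beta r,\qquad q_1=zn+\frac{k^2+m^2}{zS}\,r+k_\perp,\qquad
q_2=\zb n+\frac{k^2+m^2}{\zb S}\,r-k_\perp .
$$
Here $n^2=0$, $2n\cdot r=S=Q^2+M_x^2$, $\beta=Q^2/S$, $\zb=1-z$,
$k=|{\bf k}|$, and $M_x$ is the mass of the pair. We direct the third axis
along $n$ and the first along ${\bf k}$, and put
\be
D=z\zb S=k^2+m^2+z\zb Q^2,\qquad \kappa=\frac{k^2}{D},\qquad
\eta=\frac{\sqrt2\,z\zb Q}{k}.
\ee
The two exchanged partons bring in the momenta $x_1r$ and $x_2r$, where
$x_{1,2}=(\xi\pm x)/2\xi$. Denominators are understood as $x_{1,2}-i0$ and
$x_{1,2}-\beta+i0$. All $x$ integrals run from $-1$ to $1$, and
$\langle f\rangle=\int dx\,f/2\xi$. Helicities are labelled by their signs.
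The photon polarizations are $\epsilon_\lambda=(0,{\bf e}_\lambda,0)$ with
${\bf e}_\lambda=(1,i\lambda)/\sqrt2$ for $\lambda=\pm$, and $\epsilon_0=2Qr/S$.
A term proportional to $q$ has been dropped from $\epsilon_0$ by current
conservation.

The coupling to the proton is described by the matrix elements
$\HH_{\mu'\mu}$ for emitting a parton of helicity $\mu$ and absorbing one of
helicity $\mu'$. They are given in Eqs.~(20)--(22) and (32) of \cite{diehl}.
Take the initial proton with helicity $+$ and write the two final proton
helicities $(+,-)$ as the components of a vector. Then
$\HH_{\mu\mu}=(F+\mu\tilde F)/2$ and $\HH_{-\mu,\mu}=T_\mu$, where for quarks
\begin{align}
F&=\Big(sH-\frac{\xi^2}{s}E,\ \ \delta E\Big),\qquad
\tilde F=\Big(s\tilde H-\frac{\xi^2}{s}\tilde E,\ \ \delta\,\xi\tilde E\Big),
\nonumber\\
T_+&=\Big(\delta\Big[\tilde H_T+\frac{1+\xi}{2}(E_T-\tilde E_T)\Big],\ \
s(H_T+\delta^2\tilde H_T)-\frac{\xi^2E_T-\xi\tilde E_T}{s}\Big),\label{gpd}\\
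T_-&=\Big(\delta\Big[\tilde H_T+\frac{1-\xi}{2}(E_T+\tilde E_T)\Big],\ \
s\delta^2\tilde H_T\Big).\nonumber
\end{align}
Here $s=\sqrt{1-\xi^2}$, $\delta=\sqrt{t_0-t}/2m_p$, and
$t_0=-4m_p^2\xi^2/s^2$ corresponds to forward scattering. The same formulas
hold for gluons, with an extra factor $s\delta$ in $T_\pm$.

A phase has been omitted from each component in (\ref{gpd}). It is common to
$F$ and $\tilde F$. By rotational invariance, different values of $\mu-\mu'$
carry different harmonics of the recoil azimuth at fixed proton helicities.
After integration over this angle the three sectors $(F,\tilde F)$, $T_+$ and
$T_-$ therefore do not interfere, and the phases drop out.

In the light-cone gauge these definitions amount to the following replacements
for the fields that enter the hard graphs:
\begin{align}
A^b_iA^c_j&\to\frac{\delta^{bc}}{N_c^2-1}\int\frac{dx}{-4\xi^2x_1x_2}
\sum_{\mu\mu'}\HH^g_{\mu'\mu}\,e^i_{-\mu}e^j_{\mu'},\label{repg}\\
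\psi\bar\psi&\to-\frac{1}{N_c}\langle\Phi\rangle,\qquad
\Phi=\sum_{\mu\mu'}\HH^q_{\mu'\mu}\,w_\mu\bar w_{\mu'} .\label{repq}
\end{align}
The $w_\mu$ are massless spinors of momentum $r$. We suppress the unit colour
matrix and write the $\gamma^*p$ amplitude as
\be
{\cal M}_\lambda=-\frac{e\,e_qg^2}{4N_c\xi D}\,\frac{\sqrt2\,k}{\sqrt{z\zb}}\;
R_\lambda .\label{norm}
\ee
For light-front helicities $h$ and $\bar h$ of the quark and antiquark, the
photon vertex is \cite{lb}
\begin{align}
\sqrt{z\zb}\;\bar u\eps_\lambda v&=(z-\zb+\lambda h)\,
({\bf e}_\lambda\cdot{\bf k})\,\delta_{\bar h,-h}
+\sqrt2\,m\,\delta_{h\lambda}\delta_{\bar h\lambda},\nonumber\\
\sqrt{z\zb}\;\bar u\eps_0v&=2z\zb Q\,\delta_{\bar h,-h},\label{ver}
\end{align}
up to a phase for each final state.

Let us begin with gluon exchange. For a colour singlet the three-gluon vertex
drops out and all six remaining graphs have the colour factor $1/2N_c$. The
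problem is then Abelian. The field is a plane wave
${\bf a}={\bf a}_1e^{-ix_1\tau}+{\bf a}_2e^{-ix_2\tau}$, where $\tau$ is the
product of $r$ with the space-time coordinate and $g$ is absorbed in ${\bf a}$.
As in strong-field QED, the graphs are summed by Volkov's solution
\cite{volkov}. In this field a quark has the light-front spinor of its kinetic
momentum and the phase given by its classical action. The amplitude is thus
the $\tau$ integral of (\ref{ver}), with ${\bf k}\to{\bf k}-{\bf a}(\tau)$,
multiplied by
$$
\exp\Big[i\tau+\frac iD\int^\tau d\tau'\,({\bf a}^2-2{\bf k}\cdot{\bf a})\Big].
$$
Extracting the term bilinear in ${\bf a}_1$ and ${\bf a}_2$ multiplies the
${\bf k}$-independent terms of (\ref{ver}) by $J$ and replaces ${\bf k}$ by
${\bf J}$, where
$$
J=\frac{4({\bf k}\cdot{\bf a}_1)({\bf k}\cdot{\bf a}_2)}{D^2x_1x_2}
-\frac{2{\bf a}_1\cdot{\bf a}_2}{D},\qquad
{\bf J}={\bf k}J-\frac{2{\bf a}_1({\bf k}\cdot{\bf a}_2)}{Dx_2}
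-\frac{2{\bf a}_2({\bf k}\cdot{\bf a}_1)}{Dx_1}.
$$
For ${\bf a}_1={\bf e}_{-\mu}$ and ${\bf a}_2={\bf e}_{\mu'}$ this gives
\be
J=\frac2D\Big(\frac{\kappa}{x_1x_2}-\delta_{\mu'\mu}\Big),\qquad
\frac{{\bf e}_\lambda\cdot{\bf J}}{{\bf e}_\lambda\cdot{\bf k}}
=J-\frac2D\Big(\frac{\delta_{\lambda\mu}}{x_2}
+\frac{\delta_{\lambda,-\mu'}}{x_1}\Big).\label{JJ}
\ee
The last bracket equals $[1+\lambda\mu(x_1-x_2)]/2x_1x_2$ for $\mu'=\mu$ and
$(1+\lambda\mu)/2x_1x_2$ for $\mu'=-\mu$.

We insert (\ref{JJ}) into (\ref{repg}), with a factor $1/2$ for the identical
gluons. It is convenient to join the three non-interfering sectors into
six-component vectors. With $G_\pm=\langle T^g_\pm/x_1^2x_2^2\rangle$ we define
\begin{gather}
I_1=\Big(\Big\langle\frac{F^g}{x_1x_2}\Big\rangle,\,0,\,0\Big),\qquad
I_2=\Big(\Big\langle\frac{F^g}{x_1^2x_2^2}\Big\rangle,\,G_+,\,G_-\Big),
\nonumber\\
I_3=\frac12\Big(\Big\langle\frac{(x_1-x_2)\tilde F^g}{x_1^2x_2^2}\Big\rangle,
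\,G_+,\,-G_-\Big),\qquad
I_L=\kappa I_2-I_1,\qquad I_T=I_L-\frac12I_2.\label{III}
\end{gather}
The gluon part of $R_\lambda$ is the right-hand side of (\ref{ver}) divided by
$\sqrt2k$, with the ${\bf e}_\lambda\cdot{\bf k}$ term multiplied by
$I_T-\lambda I_3$ and the other two terms by $I_L$.

Light quarks can also be produced by quark exchange. Graphs in which the
exchanged quark line closes on itself vanish because ${\rm tr}\,t^b=0$. In the
remaining four graphs one gluon joins the lines of the outgoing quark and
antiquark, and the photon is attached to either line before or after it. In
units $S=1$ the gluon virtualities are $-\zb x_2$ and $-zx_1$. The quark
virtualities are $-\zb$, $-z$, $x_1-\beta$ and $x_2-\beta$. Using
$\slashed r\Phi=\Phi\slashed r=0$, we find
${\cal M}=e\,e_qg^2(C_F/N_c)\langle X\rangle$ with
\begin{align}
X=\bar u(q_1)\Big[&\frac{\eps(\slashed r-\slashed q_2)\gamma^\nu\Phi\gamma_\nu}
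{\zb^2x_2}
+\frac{\gamma^\nu\Phi\gamma_\nu(\slashed q_1-\slashed r)\eps}{z^2x_1}
\nonumber\\
&-\frac{\gamma^\nu\slashed n\eps\,\Phi\gamma_\nu}{\zb x_2(x_1-\beta)}
+\frac{\gamma^\nu\Phi\,\eps\slashed n\gamma_\nu}{zx_1(x_2-\beta)}\Big]v(q_2).
\label{X}
\end{align}
The last two terms vanish for $\lambda=0$. We use the Weyl representation with
the left-handed components on top and $P_\pm=(1\pm\gamma_5)/2$. In terms of
$\Pi_\pm=(1\pm\sigma_3)/2$ and $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$,
\be
\slashed n=\begin{pmatrix}0&\Pi_-\\ \Pi_+&0\end{pmatrix},\qquad
\slashed r=\begin{pmatrix}0&\Pi_+\\ \Pi_-&0\end{pmatrix},\qquad
\eps_\pm=\sqrt2\begin{pmatrix}0&-\sigma_\pm\\ \sigma_\pm&0\end{pmatrix}.
\label{weyl}
\ee

For the non-flip structure $\Phi=w_\mu\bar w_\mu=P_\mu\slashed r$, chirality
requires $h=-\bar h=\mu$. Contraction over $\nu$ and the Dirac equation give
$$
X=2\bar u\Big[\Big(\frac1{\zb x_2}-\frac1{zx_1}\Big)\eps
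+\frac{\slashed r\eps\slashed n}{\zb x_2(x_1-\beta)}
-\frac{\slashed n\eps\slashed r}{zx_1(x_2-\beta)}\Big]v .
$$
From (\ref{weyl}),
$\bar u\slashed r\eps_\lambda\slashed nv=-\delta_{\lambda h}\bar u\eps_\lambda v$
and
$\bar u\slashed n\eps_\lambda\slashed rv=-\delta_{\lambda,-h}\bar u\eps_\lambda v$.
Hence $X=-(2/z\zb)\,c_a\,\bar u\eps_\lambda v$ with $a=\lambda h$ and
\be
c_0=\frac{\zb}{x_1}-\frac z{x_2},\qquad
c_+=c_0+\frac{z}{x_2(x_1-\beta)},\qquad
c_-=c_0-\frac{\zb}{x_1(x_2-\beta)}.\label{ccc}
\ee

Now take the flip structure $\Phi=w_+\bar w_-$. Its only non-zero block is the
lower right one, which equals $\sigma_-$ up to a phase. The completeness of the
Pauli matrices gives $\gamma^\nu Y\gamma_\nu=2P_-\,{\rm tr}\,Y$ for any matrix
$Y$ of this block form. Since ${\rm tr}\,\Phi=0$, the first two terms of
(\ref{X}) vanish. The last two survive, because
$$
{\rm tr}(\Phi\,\eps_\lambda\slashed n)=-{\rm tr}(\slashed n\eps_\lambda\Phi)
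=\sqrt2\,{\rm tr}(\Pi_+\sigma_\lambda\sigma_-)=\sqrt2\,\delta_{\lambda+}.
$$
They add up to
\be
X=\frac{2\sqrt2}{z\zb}\,\delta_{\lambda+}\,(c_+-c_-)\,\bar u(q_1)P_-v(q_2).
\label{odd}
\ee
The spinor product is non-zero only for $h=\bar h=+$, and its modulus is
$M_x=k/\sqrt{z\zb}$. The case $\mu=-$ follows by parity. In the normalization
(\ref{norm}) the transversity amplitude is therefore
\be
B_\lambda=4C_F\int dx\,T^q_\lambda(x,\xi,t)
\Big[\frac{z}{x_2(x_1-\beta)}+\frac{\zb}{x_1(x_2-\beta)}\Big],
\qquad h=\bar h=\lambda=\pm .\label{B}
\ee

The pair in (\ref{odd}) has total angular momentum zero, so there is no
conflict with the selection rule for vector mesons \cite{cd}. The same spin
structure appears in pseudoscalar meson production \cite{gk}, where it is of
twist three because $\bar uP_-v$ is replaced by a hadronic mass scale. For an
open pair this factor is the hard scale $M_x$. Thus (\ref{B}) is of the same
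order in $\alpha_s$ and in the hard scale as the other amplitudes.

These results can be checked at $Q=m=0$. There every non-zero five-point tree
amplitude is maximally helicity violating or the conjugate of such an amplitude
\cite{mp}. The moduli of the three quark amplitudes must be proportional to the
invariant of the two legs of minority helicity, that is, to
$zx_2:\zb x_1:1$. Indeed, at $\beta=0$ we have $zc_+=z/x_1$,
$-\zb c_-=\zb/x_2$ and $c_+-c_-=1/x_1x_2$. The flip amplitude with
$\lambda=-\mu$ must vanish, because its two minority legs are the collinear
partons. This agrees with (\ref{odd}). Similarly, ${\bf e}_\lambda\cdot{\bf J}$
at $\kappa=1$ vanishes for $\lambda=\mu=-\mu'$ and is proportional to
$x_2/x_1$ for $\lambda=\mu=\mu'$, as required.

To collect all contributions, let $K_a=2C_F\int dx\,c_aF^q$ and
$\tilde K_a=2C_F\int dx\,c_a\tilde F^q$, placed in the first of the three
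sectors, and put
\be
U_\pm=I_T+K_\pm,\qquad V_\pm=-I_3\pm\tilde K_\pm,\qquad
U_0=I_L+K_0,\qquad V_0=\tilde K_0 .
\ee
For $\lambda=\pm$ the non-zero amplitudes $R_\lambda(h,\bar h)$ and
$R_0(h,\bar h)$ are
\be
\begin{aligned}
R_\lambda(\lambda,-\lambda)&=z\,(U_++\lambda V_+),&\qquad
R_\lambda(-\lambda,\lambda)&=-\zb\,(U_-+\lambda V_-),\\
R_0(h,-h)&=\eta\,(U_0+hV_0),&
R_\lambda(\lambda,\lambda)&=
\begin{cases}B_\lambda&\text{(light quarks)},\\
(m/k)\,I_L&\text{(heavy quarks)}.\end{cases}
\end{aligned}\label{amp}
\ee
For heavy quarks $K_a=\tilde K_a=B_\pm=0$.

Let us now pass to the asymmetry. We denote by $\phi$ the azimuth of the quark
measured from the lepton plane and put $\yb=1-y$. Consider the Breit frame with
the leptons in the $1$--$3$ plane. The current of a lepton of helicity $l$ is
there $(Q/y)(2\sqrt{\yb},\,2-y,\,ily,\,0)$, and the longitudinal polarization
vector is $(1,0,0,0)$. Rotating by $\phi$ and using the phase space of Eq.~(26)
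in \cite{bi}, we obtain for proton helicity $+$
\be
\frac{d\sigma_l}{dy\,dQ^2dz\,dk^2dt\,d\phi}=
\frac{\alpha^2\alpha_s^2e_q^2\,k^2}{32\pi^2N_c\,yQ^2(1+\xi)^2D^4}
\sum\Big|e^{il\phi}R_l+\yb e^{-il\phi}R_{-l}+\sqrt{2\yb}\,R_0\Big|^2 .
\label{cs}
\ee
The sum runs over $h$, $\bar h$ and the vector components. In terms of
$\rho_{\lambda\lambda'}=\sum R_\lambda R^*_{\lambda'}$ it equals
\be
\rho_{ll}+\yb^2\rho_{-l,-l}+2\yb\rho_{00}
+2\yb\,{\rm Re}\,(e^{2il\phi}\rho_{l,-l})
+2\sqrt{2\yb}\,{\rm Re}\,(e^{il\phi}\rho_{l0}+\yb e^{-il\phi}\rho_{-l,0}).
\label{rho}
\ee

As in \cite{gol}, $A_{ll}$ is the difference of the cross sections for
antiparallel and parallel spins divided by their sum. Antiparallel spins mean
equal helicities. We average each cross section over the reversal of both
spins. By parity this reversal is equivalent to $\phi\to-\phi$, so only the
even part of (\ref{rho}) remains. The result is
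\be
A_{ll}=\frac{y(2-y)N_T+2y\sqrt{2\yb}\,N_{LT}\cos\phi}
{(1+\yb^2)S_T+2\yb S_L+2(2-y)\sqrt{2\yb}\,S_{LT}\cos\phi
+2\yb S_{TT}\cos2\phi},\label{all}
\ee
where $S_T,N_T=(\rho_{++}\pm\rho_{--})/2$,
$S_{LT},N_{LT}={\rm Re}\,(\rho_{+0}\pm\rho_{-0})/2$, $S_L=\rho_{00}$ and
$S_{TT}={\rm Re}\,\rho_{+-}$. With the notation
$U\cdot V={\rm Re}\sum_iU_iV_i^*$, the amplitudes (\ref{amp}) give
\begin{align}
N_T&=2z^2\,U_+\cdot V_++2\zb^2\,U_-\cdot V_-
+\tfrac12\big(|B_+|^2-|B_-|^2\big),\nonumber\\
N_{LT}&=\eta\big[(zV_+-\zb V_-)\cdot U_0+(zU_++\zb U_-)\cdot V_0\big],
\nonumber\\
S_T&=z^2\big(|U_+|^2+|V_+|^2\big)+\zb^2\big(|U_-|^2+|V_-|^2\big)
+\frac{m^2}{k^2}|I_L|^2+\tfrac12\big(|B_+|^2+|B_-|^2\big),\nonumber\\
S_{LT}&=\eta\big[(zU_+-\zb U_-)\cdot U_0+(zV_++\zb V_-)\cdot V_0\big],
\nonumber\\
S_L&=2\eta^2\big(|U_0|^2+|V_0|^2\big),\qquad
S_{TT}=-2z\zb\,(U_+\cdot U_--V_+\cdot V_-).\label{sf}
\end{align}
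For an asymmetry integrated over $\phi$ or $t$, the numerator and the
denominator of (\ref{all}) are integrated separately.

With only $F^{q,g}$ kept, the four functions $S$ reproduce Eq.~(34) of
\cite{bi}. Their $\tilde F^{q,g}$ terms reproduce Eq.~(42) of \cite{pang}, once
the factor $1/2$ in the dual field strength defined there is taken into
account. With only $F^{q,g}$ we also have $V_a=B_\pm=0$, so $A_{ll}$ vanishes
for every $x_p$. At leading power an asymmetry such as (\ref{old}) can
therefore arise only from helicity or transversity GPDs.

Let us consider light quarks at $t=t_0$. There $T_-^q$ and $T^g_\pm$ vanish,
and $T_+^q$ reduces to the single real function
$$
f(x)=sH^q_T-(\xi^2E^q_T-\xi\tilde E^q_T)/s .
$$
Transversity then adds the same amount $|B_+|^2/2$ to $N_T$ and to $S_T$ and
changes nothing else. Since $|N_T|\le S_T$, it can only raise the
$\phi$-integrated asymmetry, moving it towards the maximal value
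$y(2-y)/(1+\yb^2)$. This value is (\ref{old}) without the factor $x_p$.

The new term probes the $x$ dependence of $f$. Put
$f_z(x)=zf(x)+\zb f(-x)$ and $C(\omega)=\int dx\,f_z(x)/(x_1-\omega)$.
Reflecting $x$ in the second term of (\ref{B}) and taking partial fractions,
we get
\be
B_+=4C_F\,\frac{C(\beta-i0)-C(1-i0)}{1-\beta},\qquad
{\rm Im}\,B_+=8\pi C_F\,\xi\,\frac{f_z(\xi)-f_z\big((2\beta-1)\xi\big)}{1-\beta}.
\label{cauchy}
\ee
One can vary $\beta$ at fixed $z$, $\xi$ and hard scale $D$. Suppose that $B_+$
vanishes on an interval of $\beta$. The function $C$ is analytic in the lower
half-plane and has a constant boundary value on that interval. By the
reflection principle it is constant, and the constant is zero because
$C(\infty)=0$. Taking the imaginary part on the real axis gives $f_z=0$, and
hence $f=0$ if $z\ne1/2$. So for $z\neq1/2$ a non-zero $f$ contributes to
$N_T$ in every interval of $\beta$. By linearity, the complex amplitude $B_+$
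on one interval determines $f$. The cross section, however, gives only its
modulus.

The coefficient of the new term is large. Suppose, for illustration, that
gluons are absent, that $\HH^q_{--}=0$, and that the non-flip element
$\HH^q_{++}$ and the flip element equal the same even function $f$. At $z=1/2$,
Eqs.~(\ref{ccc}) and (\ref{B}) give $R_0=0$ and $R_+(+,-)=R_-(+,-)=B_+/4$.
Without transversity the asymmetry would vanish. With it, the $\phi$-integrated
cross section is nine times larger and $A_{ll}$ is $8/9$ of its maximal value.
This example is not a model of the proton, where gluons dilute the effect at
small $x_p$. It shows that $B_+$ cannot be dropped wherever quark exchange
matters.

The transversity term can also be separated without a model for any GPD.
According to (\ref{rho}), the $\phi$ distributions on a polarized proton, for
both lepton helicities and two values of $y$, determine the whole Hermitian
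matrix $\rho$. Assume that the minor $\rho_{00}\rho_{--}-|\rho_{0-}|^2$ is not
zero. This is the generic case: for the exchange of $F^g$ alone at $t=t_0$ it
equals $\eta^2|I_L|^2|I_T|^2$. Completing the square gives
$$
\frac{\det\rho}{\rho_{00}\rho_{--}-|\rho_{0-}|^2}
=\min_{\zeta_0,\zeta_-}\sum\big|R_++\zeta_0R_0+\zeta_-R_-\big|^2 ,
$$
where $\zeta_0$ and $\zeta_-$ are complex numbers. The final state
$h=\bar h=+$ contributes $|B_+|^2$ for all $\zeta$, and the other terms are
non-negative. At $t=t_0$ there are only two other terms, with $h=-\bar h=\pm$.
Requiring both to vanish gives two linear equations for $\zeta_0$ and
$\zeta_-$. The squared modulus of their determinant is the minor, so they have
a solution. Thus
\be
|B_+|^2\le\frac{\det\rho}{\rho_{00}\rho_{--}-|\rho_{0-}|^2},
\qquad\text{with equality at }t=t_0 .\label{det}
\ee
In the forward direction all chiral-even quark and gluon GPDs cancel from this
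ratio. The equality holds for one identified flavour at fixed kinematics, which
is experimentally demanding. The same proof shows that the inequality survives
any sum over flavours and kinematic bins, so such data bound the summed
$|B_+|^2$ from above.

For open charm or beauty only gluons contribute, and (\ref{sf}) simplifies. We
write $N_T=(z^2+\zb^2)\,n_T$ and $N_{LT}=\eta(z-\zb)\,n_{LT}$. Then
\be
\begin{aligned}
n_T&=-2I_T\cdot I_3=2I_1\cdot I_3+(1-2\kappa)\,I_2\cdot I_3,\\
n_{LT}&=-I_L\cdot I_3=I_1\cdot I_3-\kappa\,I_2\cdot I_3 .
\end{aligned}\label{heavy}
\ee
The vectors $I_{1,2,3}$ depend only on $\xi$, $t$ and the factorization scale.
When these are fixed, the quark mass enters (\ref{heavy}) only through
$\kappa$. Charm and beauty then lie on the same two straight lines in $\kappa$,
and the $\phi$-integrated asymmetry changes sign at most once as $\kappa$
varies. The explicit mass term of the photon vertex appears only in $S_T$,
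where it dilutes the asymmetry without changing its sign.

Gluon transversity contributes $(|G_+|^2-|G_-|^2)/2$ to $I_2\cdot I_3$. For
$t\ne t_0$ it can therefore produce an asymmetry even if
$\tilde H^g=\tilde E^g=0$. For $z\ne1/2$ it is removed exactly by combining the
two harmonics:
\be
\kappa\,n_T+(1-2\kappa)\,n_{LT}=I_1\cdot I_3=
\frac12\Big\langle\frac{F^g}{x_1x_2}\Big\rangle\cdot
\Big\langle\frac{(x_1-x_2)\tilde F^g}{x_1^2x_2^2}\Big\rangle .\label{dg}
\ee
This combination is linear in the polarized non-forward gluon distribution. It
gives a definite form to the connection suggested in \cite{gol}.

Finally, the heavy-quark asymmetry is constrained by unpolarized data. For
$z\ne1/2$ the spin-average functions in (\ref{sf}) determine
$$
|I_L|^2=\frac{S_L}{2\eta^2},\qquad I_T\cdot I_L=\frac{S_{LT}}{\eta(z-\zb)},
\qquad
|I_T|^2,\ |I_3|^2=\frac{S_T-m^2|I_L|^2/k^2}{2(z^2+\zb^2)}
\mp\frac{S_{TT}}{4z\zb}.
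$$
Together with (\ref{heavy}), these are all the entries of the real Gram matrix
of $I_T$, $I_L$ and $I_3$. Its determinant is non-negative, which means that
\be
\tfrac14|I_L|^2n_T^2-(I_T\cdot I_L)\,n_Tn_{LT}+|I_T|^2n_{LT}^2\le
|I_3|^2\big[\,|I_T|^2|I_L|^2-(I_T\cdot I_L)^2\big].\label{ell}
\ee
The point $(n_T,n_{LT})$ thus lies in an ellipse, possibly degenerate, that is
fixed by the spin-average cross section. At $t=t_0$ each of the three vectors
is a single complex number. They are then linearly dependent over the real
numbers, and (\ref{ell}) becomes an equality. This is a parameter-free relation
between the polarized and unpolarized cross sections.

To summarize, Eqs.~(\ref{all}) and (\ref{sf}) give the leading-order $A_{ll}$
asymmetry in terms of all twist-two GPDs. For light quarks both the asymmetry
and the spin-average cross section contain the leading-power transversity
amplitude (\ref{B}), whose modulus is isolated by (\ref{det}). For heavy quarks
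the polarized gluon distribution is isolated by (\ref{dg}), and (\ref{ell})
tests the production mechanism. These relations hold for arbitrary GPDs at the
parton level. Higher-order, power and hadronization corrections have not been
calculated here, and numerical predictions would require a model of the GPDs.
The polarized beams of the Electron-Ion Collider should make it possible to
look for these effects, with the valence region of $x_p$ being the natural
place for transversity.

\end{document}
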